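\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\dt}{{\triangle t}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inter}[1]{\llbracket #1\rrbracket}
\newcommand{\norme}[1]{\lVert #1\rVert}

\begin{document}

\title{\bf A short proof of the controllability of a simplified time-discrete stabilized Kuramoto-Sivashinsky system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Hern\'andez-Santamar\'ia on the $\phi(\dt)$-controllability of the implicit Euler scheme for a heat equation coupled with a fourth-order parabolic equation. We write down, by means of a power series, a controlled trajectory of the continuous system that reaches zero, and we average it in time against Poisson weights. The averages solve the scheme exactly. Neither Carleman estimates nor duality are used. The controls are explicit and uniformly bounded, and the bound on the final state improves from $e^{-C/(\dt)^{1/10}}$ to $e^{-T/\dt}$.
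\end{abstract}

\section{Introduction}

The stabilized Kuramoto-Sivashinsky (SKS) system
\begin{equation}\label{eq:sks}
\begin{cases}
u_t-\Gamma u_{xx}+cu_x=v_x,\\
v_t+\gamma v_{xxxx}+v_{xxx}+av_{xx}+vv_x=u_x,
\end{cases}
\end{equation}
is due to Malomed, Feng and Kawahara \cite{MFK01}. It describes waves subject to instability, dissipation and dispersion, such as those on layered liquid films. Its local null-controllability with one interior control was obtained by Carleman estimates in \cite{CMP15}, for a control in the fourth-order equation, and in \cite{CC16}, for a control in the heat equation.

Hern\'andez-Santamar\'ia \cite{HS21} studied how much of this property survives time discretization, for a linear version of \eqref{eq:sks} with couplings of order zero. The purpose of this paper is to give a short and self-contained proof of his main theorem.

\subsection{Problem formulation and main result}

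Let $\Omega=(0,1)$, let $\omega\subset\Omega$ be a nonempty open set, and fix $\Gamma,\gamma>0$ and $a,c\in\R$. Given $T>0$ and an integer $M\geq1$, we put $\dt=T/M$ and $\inter{0,M-1}=\{0,\dots,M-1\}$. The scheme under study is, for $n\in\inter{0,M-1}$,
\begin{equation}\label{eq:scheme}
\begin{cases}
\dfrac{u^{n+1}-u^n}{\dt}-\Gamma\partial_x^2u^{n+1}+c\,\partial_xu^{n+1}=v^{n+1}&\text{in }\Omega,\\[2mm]
\dfrac{v^{n+1}-v^n}{\dt}+\gamma\partial_x^4v^{n+1}+\partial_x^3v^{n+1}+a\,\partial_x^2v^{n+1}=u^{n+1}+\chi_\omega h^{n+\frac12}&\text{in }\Omega,\\[2mm]
u^{n+1}=v^{n+1}=\partial_xv^{n+1}=0&\text{on }\partial\Omega,\\
u^0=u_0,\quad v^0=v_0.
\end{cases}
\end{equation}
The implicit Euler scheme is in general not null-controllable, even for the heat equation \cite{Zhe08}. One therefore looks for controls that stay bounded as $\dt\to0$ and make the final state very small. We shall prove the following.

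\begin{theo}\label{thm:main}
There is $\dt_0>0$, depending only on $\Gamma,\gamma,a,c$, with the following property. Let $T\in(0,1)$, $C_1>0$, and let $\phi$ be a positive function such that
\begin{equation}\label{eq:phi}
\liminf_{\dt\to0}\frac{\phi(\dt)}{e^{-C_1/(\dt)^{1/10}}}>0.
\end{equation}
For every $\dt=T/M\leq\dt_0$ and every $(u_0,v_0)\in[L^2(\Omega)]^2$, there is a control $h$ with
\begin{equation}\label{eq:cost}
\Big(\sum_{n=0}^{M-1}\dt\int_\omega|h^{n+\frac12}|^2\Big)^{1/2}\leq C\norme{(u_0,v_0)}_{[L^2(\Omega)]^2}
\end{equation}
for which the solution of \eqref{eq:scheme} satisfies
\begin{equation}\label{eq:target}
\norme{(u^M,v^M)}_{[L^2(\Omega)]^2}\leq C\sqrt{\phi(\dt)}\,\norme{(u_0,v_0)}_{[L^2(\Omega)]^2}.
\end{equation}
Here $C$ depends only on $\phi,T,\omega,\Gamma,\gamma,a,c$. More precisely, the control does not depend on $\phi$, it satisfies \eqref{eq:cost} with the constant $e^{C_*/T}$, and
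\begin{equation}\label{eq:target_strong}
\norme{(u^M,v^M)}_{[L^2(\Omega)]^2}\leq e^{C_*/T}e^{-T/\dt}\norme{(u_0,v_0)}_{[L^2(\Omega)]^2},
\end{equation}
where $C_*$ depends only on $\omega,\Gamma,\gamma,a,c$.
\end{theo}

Estimates \eqref{eq:cost}--\eqref{eq:target}, for a certain $C_1$, form \cite[Theorem 1.1]{HS21}. The proof given there establishes a time-discrete Carleman estimate of fourth order, combines it with the second-order one of \cite{BHS20}, and removes one observation by local energy estimates. The penalized Hilbert Uniqueness Method then gives a small target in $H^{-1}\times H^{-2}$, and a last regularization step leads to $L^2$.

We replace all of this by two constructions.
\begin{enumerate}
\item In continuous time, we cut off the Cauchy data of the free solution at $x=0$ and at $x=1$, solve the system in the variable $x$ from each endpoint, and glue the two solutions inside $\omega$. This gives a controlled trajectory that vanishes after a prescribed time $S$.
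\item We average this trajectory and its control against the weights $e^{-t/\dt}(t/\dt)^n/n!$. The result solves \eqref{eq:scheme}, and the norm of the control does not increase. The weight that produces $(u^M,v^M)$ is concentrated near $t=T$, so its mass on $[0,S]$ is exponentially small if $S<T$.
\end{enumerate}
The only outside result that we use, beyond calculus and Sobolev inequalities on an interval, is the textbook fact on analytic semigroups recalled in Section \ref{sec:notation}.

Both constructions have a history. Controlling a parabolic equation through a Cauchy problem in $x$ with Gevrey data goes back to Jones \cite{Jon77} and Littman \cite{Lit78}. The device of cutting off the Cauchy data of the free solution is that of \cite{GL95,LT07}, and it is close to the flatness approach of \cite{MRR16}; see \cite{LRR25} for equations of higher order. Our cut-off is built from the bump function used in \cite{EZ11}, and we eliminate a second control by differentiation as in the fictitious control method \cite{GBPG06}. The average in the second step is the Poisson transform, which Lizama \cite{Liz17} used to pass from differential to difference equations. For free solutions it is the classical integral formula for the powers of a resolvent. Our contribution is to apply this transform to a \emph{controlled} trajectory, which removes the need for any discrete estimate, and to carry out the first step for the coupled system in a brief and quantitative form.

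We know of no other proof of the theorem of \cite{HS21}, but several works derive discrete control results from continuous ones. This is done for filtered data in \cite{EV10} (self-adjoint parabolic equations) and in \cite{EZ15} (conservative systems). The second of these relies on integral representation formulas and is the closest in spirit to our second step. L\"u and Wang \cite{LW26} have recently transferred continuous Carleman estimates to fully discrete schemes by weighted error estimates. For the heat equation, the part of their remainder due to the time step is $e^{-C/(\dt)^{2/5}}$. We also mention the Lebeau-Robbiano approach of \cite{BHLR11} and the fully discrete fourth-order Carleman estimate of \cite{BHPS26}.

\subsection{Outline}

Section \ref{sec:notation} fixes the notation. The continuous trajectory is built in Section \ref{sec:continuous}. In Section \ref{sec:discrete} we average it and complete the proof of Theorem \ref{thm:main}. Section \ref{sec:conc} contains three by-products of the method.

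\section{Some notation and a classical estimate}\label{sec:notation}

From now on, $C$ stands for positive constants that depend only on $\omega,\Gamma,\gamma,a,c$. We write $\norme{\cdot}$ for the norm of $H=[L^2(\Omega)]^2$, and we set $Bh=(0,\chi_\omega h)$ and
\[
A(u,v)=\big(-\Gamma u_{xx}+cu_x-v,\ \gamma v_{xxxx}+v_{xxx}+av_{xx}-u\big),\qquad D(A)=(H^2\cap H_0^1)\times(H^4\cap H_0^2).
\]
With $y^n=(u^n,v^n)$ and $y_0=(u_0,v_0)$, the scheme \eqref{eq:scheme} becomes
\begin{equation}\label{eq:scheme_abs}
y^{n+1}-y^n+\dt\,Ay^{n+1}=\dt\,Bh^{n+\frac12},\qquad y^0=y_0.
\end{equation}

We recall the following fact \cite[Sections 2.5 and 3.2]{Paz83}. If $A_0$ is self-adjoint and nonnegative, and if $\norme{A_1y}\leq\varepsilon\norme{A_0y}+C_\varepsilon\norme{y}$ on $D(A_0)$ for every $\varepsilon>0$, then $-(A_0+A_1)$, with domain $D(A_0)$, generates an analytic semigroup. By interpolation, this applies to $A_0=\operatorname{diag}(-\Gamma\partial_x^2,\gamma\partial_x^4)$ on $D(A)$ and $A_1=A-A_0$.

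In particular, $A$ is closed and its graph norm is equivalent to the norm of $H^2\times H^4$. The operator $\Id+\dt A$ is invertible for $\dt$ at most some $\dt_0>0$, so that \eqref{eq:scheme_abs} has a unique solution. Finally, $\norme{e^{-tA}}+t\norme{Ae^{-tA}}\leq C$ for $0<t\leq1$. Since $A^je^{-tA}=(Ae^{-tA/j})^j$ for $j\ge1$ and $j^j\leq e^jj!$, it follows that
\begin{equation}\label{eq:analytic}
\norme{\partial_t^je^{-tA}y_0}_{H^2\times H^4}\leq j!\,(C/t)^{j+1}\norme{y_0},\qquad 0<t\leq1,\quad j\geq0.
\end{equation}

\section{A continuous trajectory that reaches zero}\label{sec:continuous}

This section is devoted to the following result.

\begin{prop}\label{prop:continuous}
There is $C_0>0$, depending only on $\omega,\Gamma,\gamma,a,c$, such that for all $S\in(0,1]$ and $y_0\in H$ one can find $y\in C([0,\infty);H)\cap C^1((0,\infty);D(A))$ and $f\in C([0,\infty);L^2(\omega))$ with
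\begin{equation}\label{eq:continuous}
y'+Ay=Bf\ \text{ for }t>0,\qquad y(0)=y_0,\qquad y(t)=0,\ f(t)=0\ \text{ for }t\geq S,
\end{equation}
and
\begin{equation}\label{eq:continuous_bound}
\norme{y(t)}+\norme{f(t)}_{L^2(\omega)}\leq e^{C_0/S}\norme{y_0}\qquad\text{for all }t\geq0.
\end{equation}
\end{prop}

\subsection{Preliminaries on the Cauchy problem in the space variable}

Put $L=\partial_t-\Gamma\partial_x^2+c\,\partial_x$ and $P=\partial_t+\gamma\partial_x^4+\partial_x^3+a\,\partial_x^2$. The uncontrolled equations are $Lu=v$ and $Pv=u$. In terms of $Y=(u,u_x,v,v_x,v_{xx},v_{xxx})$, they are equivalent to
\begin{equation}\label{eq:sideways}
\partial_xY=\Lambda Y:=\Big(Y_2,\ \frac{\partial_tY_1+cY_2-Y_3}{\Gamma},\ Y_4,\ Y_5,\ Y_6,\ \frac{Y_1-\partial_tY_3-aY_5-Y_6}{\gamma}\Big).
\end{equation}
Thus $\Lambda=E+F\partial_t$ for two constant $6\times6$ matrices $E$ and $F$. The vector $FY$ depends only on $Y_1$ and $Y_3$, and only its second and sixth components can be nonzero. Hence
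\begin{equation}\label{eq:nilpotent}
F^2=0.
\end{equation}

Let $r=2(|E|+|F|)\geq2$, where $|\cdot|$ is the Euclidean norm or the associated matrix norm. For a smooth function $g$, scalar or vector-valued, on an open interval $I$, we define the Gevrey norm
\[
N_I(g)=\sum_{j\geq0}\frac{r^{2j}}{(j!)^2}\,\sup_I|g^{(j)}|.
\]
Leibniz's rule and the inequality $\binom ji\leq\binom ji^2$ give, for scalar $\eta$,
\begin{equation}\label{eq:algebra}
N_I(\eta g)\leq N_I(\eta)\,N_I(g).
\end{equation}

\begin{lem}\label{lem:sideways}
Let $b\in\{0,1\}$.
\begin{enumerate}
\item[\upshape(i)] If $g\in C^\infty(I;\R^6)$ and $N_I(g)<\infty$, then
\[
(\mathcal E_bg)(t,x)=\sum_{k\geq0}\frac{(x-b)^k}{k!}\,(\Lambda^kg)(t)
\]
is a smooth solution of \eqref{eq:sideways} on $I\times[0,1]$, equal to $g$ at $x=b$. Moreover, $|\partial_t^i\partial_x^l\mathcal E_bg|\leq C_{i,l}N_I(g)$, where $C_{i,l}$ depends only on $i$, $l$ and $r$.
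\item[\upshape(ii)] If $Y$ is a smooth solution of \eqref{eq:sideways} on $I\times[0,1]$ and $\sup_xN_I(Y(\cdot,x))<\infty$, then $Y=\mathcal E_b(Y(\cdot,b))$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand $\Lambda^k=(E+F\partial_t)^k$. By \eqref{eq:nilpotent}, the products with two adjacent factors $F$ vanish, so the remaining ones contain at most $(k+1)/2$ time derivatives. With $m=k+2i+1$, this yields
\[
|\partial_t^i\Lambda^kg|\leq(r/2)^k\max_{2j\leq m}|g^{(j)}|\leq(r/2)^kN_I(g)\max_{2j\leq m}\frac{(j!)^2}{r^{2j}}.
\]
For $2j\leq m$ we have $(j!)^2r^{m-2j}\leq e^r(j!)^2(m-2j)!\leq e^rm!$. The last maximum is therefore at most $e^rm!\,r^{-m}$, and
\begin{equation}\label{eq:coefficients}
\frac{|\partial_t^i\Lambda^kg|}{k!}\leq e^r(k+2i+1)^{2i+1}\,2^{-k}N_I(g).
\end{equation}
So the series and all its termwise derivatives converge uniformly for $t\in I$ and $|x-b|\leq1$, with the stated bounds. Termwise differentiation gives \eqref{eq:sideways}, which proves (i).

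In case (ii) we have $\partial_x^kY=\Lambda^kY$. Hence $\mathcal E_b(Y(\cdot,b))$ is the Taylor series of $Y$ in $x$ at $b$. Applying \eqref{eq:coefficients} with $i=0$ to each $Y(\cdot,x)$, we get $\sup|\partial_x^kY|/k!\to0$, so the Taylor remainder tends to zero.
\end{proof}

We also need a cut-off function of finite norm.

\begin{lem}\label{lem:cutoff}
For $S\in(0,1]$ there is $\eta\in C^\infty(\R)$ with $\eta=1$ for $t\leq S/2$, $\eta=0$ for $t\geq3S/4$, and $N_\R(\eta)\leq e^{C/S}$.
\end{lem}

\begin{proof}
Let $K=6r^2$, and let $\psi(t)=e^{-K/t}$ for $t>0$ and $\psi(t)=0$ for $t\leq0$. For $t>0$ we have $\operatorname{Re}(1/z)\geq2/(3t)$ on the circle $|z-t|=t/2$. Cauchy's inequalities and $e^{-s}\leq j!\,s^{-j}$ give
\[
|\psi^{(j)}(t)|\leq j!\,(2/t)^je^{-2K/(3t)}\leq(j!)^2(3/K)^j,
\]
whence $N_\R(\psi)\leq2$. The function $\rho(t)=\psi(t-S/2)\,\psi(3S/4-t)$ then satisfies $N_\R(\rho)\leq4$ by \eqref{eq:algebra}. Integrating over the middle third of its support, we find $\int_\R\rho\geq\frac S{12}e^{-24K/S}$. We take $\eta(t)=\int_t^\infty\rho\big/\int_\R\rho$, for which $N_\R(\eta)\leq1+4r^2/\int_\R\rho\leq e^{C/S}$.
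\end{proof}

\subsection{Proof of Proposition \ref{prop:continuous}}

We may assume that $\norme{y_0}=1$. Let $I=(S/4,S)$.

\smallskip
\textit{Step 1. Two solutions that vanish in finite time.} Let $(\bar u,\bar v)=e^{-tA}y_0$ and $\bar Y=(\bar u,\bar u_x,\bar v,\bar v_x,\bar v_{xx},\bar v_{xxx})$. Then $\bar Y$ belongs to $C^\infty(I;[H^1(\Omega)]^6)$ and solves \eqref{eq:sideways}. Using this equation repeatedly, we see that $\bar Y$ is smooth on $I\times[0,1]$. By \eqref{eq:analytic} and the embedding $H^1(\Omega)\subset C([0,1])$,
\begin{equation}\label{eq:free}
\sup_{x\in[0,1]}N_I(\bar Y(\cdot,x))\leq\sum_{j\geq0}\frac{r^{2j}}{j!}\Big(\frac CS\Big)^{j+1}\leq e^{C/S}.
\end{equation}
With $\eta$ as in Lemma \ref{lem:cutoff}, we define
\[
Y^b=\mathcal E_b\big(\eta\,\bar Y(\cdot,b)\big),\qquad b=0,1.
\]
By \eqref{eq:algebra} and Lemma \ref{lem:sideways}(i), these are smooth solutions of \eqref{eq:sideways} on $I\times[0,1]$, and $|\partial_t^i\partial_x^lY^b|\leq C_{i,l}e^{C/S}$. The operator $\mathcal E_b$ is local in time. Therefore $Y^b=0$ for $t>3S/4$ and, by Lemma \ref{lem:sideways}(ii), $Y^b=\bar Y$ for $t<S/2$.

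\smallskip
\textit{Step 2. Gluing inside the control region.} Fix $\alpha<\beta$ with $[\alpha,\beta]\subset\omega$, and a smooth function $\zeta(x)$ equal to $1$ on $[0,\alpha]$ and to $0$ on $[\beta,1]$. On $I\times[0,1]$ we set
\begin{equation}\label{eq:glue}
u=\zeta\,Y^0_1+(1-\zeta)\,Y^1_1,\qquad v=Lu,\qquad f=Pv-u.
\end{equation}
The equations $Lu=v$ and $Pv=u+f$ hold by definition. For $x<\alpha$, system \eqref{eq:sideways} shows that $(u,v,v_x)=(Y^0_1,Y^0_3,Y^0_4)$ and $f=0$. The same is true for $x>\beta$, with $Y^1$ in place of $Y^0$. Thus $f$ is supported in $\omega$, and at $x=0$ and $x=1$ we have
\[
(u,v,v_x)=\eta\,(\bar u,\bar v,\bar v_x)=0.
\]
By Step 1, $(u,v,f)$ is bounded by $e^{C/S}$, equals $(\bar u,\bar v,0)$ for $t<S/2$, and vanishes for $t>3S/4$. We extend it by $(\bar u,\bar v,0)$ to $t\leq S/4$ and by zero to $t\geq S$. Then $y=(u,v)$ and $f$ have all the required properties. \qed

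\section{$\phi(\dt)$-controllability}\label{sec:discrete}

\subsection{Poisson averages of a controlled trajectory}

For $n\geq0$ and $t\geq0$, let
\[
p_n(t)=e^{-t/\dt}\,\frac{(t/\dt)^n}{n!}.
\]
With the convention $p_{-1}=0$, these weights satisfy
\begin{equation}\label{eq:poisson}
\dt\,p_n'=p_{n-1}-p_n,\qquad\int_0^\infty p_n=\dt,\qquad\sum_{n\geq0}p_n=1.
\end{equation}

\begin{lem}\label{lem:poisson}
Let $(y,f)$ be as in Proposition \ref{prop:continuous}. Set $y^0=y_0$ and
\[
y^{n+1}=\frac1\dt\int_0^Sp_n(t)\,y(t)\,dt,\qquad h^{n+\frac12}=\frac1\dt\int_0^Sp_n(t)\,f(t)\,dt,\qquad n\geq0.
\]
These sequences solve \eqref{eq:scheme_abs}, and for every $M\geq1$,
\begin{equation}\label{eq:transfer}
\sum_{n=0}^{M-1}\dt\,\norme{h^{n+\frac12}}_{L^2(\omega)}^2\leq\int_0^S\norme{f}_{L^2(\omega)}^2,\qquad
\norme{y^M}\leq\Big(\frac{eS}{M\dt}\Big)^M\sup_{t\geq0}\norme{y(t)}.
\end{equation}
\end{lem}

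\begin{proof}
Multiply the equation in \eqref{eq:continuous} by $p_n$ and integrate by parts over $(\varepsilon,S)$. As $y(S)=0$,
\[
A\int_\varepsilon^Sp_ny=B\int_\varepsilon^Sp_nf+p_n(\varepsilon)y(\varepsilon)+\int_\varepsilon^Sp_n'y.
\]
Let $\varepsilon\to0$. Since $A$ is closed, we obtain $y^{n+1}\in D(A)$ and, by the first identity in \eqref{eq:poisson},
\[
\dt\,Ay^{n+1}=\dt\,Bh^{n+\frac12}+\Big[p_n(0)y_0+\frac1\dt\int_0^Sp_{n-1}y\Big]-y^{n+1}.
\]
The bracket equals $y^n$, both for $n=0$ and for $n\geq1$. This is \eqref{eq:scheme_abs}.

The Cauchy-Schwarz inequality and the second identity in \eqref{eq:poisson} give $\dt\,\norme{h^{n+\frac12}}^2_{L^2(\omega)}\leq\int_0^Sp_n\norme{f}^2_{L^2(\omega)}$. We sum over $n$ and use the third identity to get the first estimate in \eqref{eq:transfer}. The second one follows from
\[
\frac1\dt\int_0^Sp_{M-1}\leq\int_0^{S/\dt}\frac{s^{M-1}}{(M-1)!}\,ds=\frac{(S/\dt)^M}{M!}\leq\Big(\frac{eS}{M\dt}\Big)^M.\qedhere
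\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Apply Proposition \ref{prop:continuous} with $S=T/e^2$, and then Lemma \ref{lem:poisson}. Since $\dt\leq\dt_0$, the sequence $(y^n)$ is the unique solution of \eqref{eq:scheme} with control $h$. As $M\dt=T$, we have $(eS/(M\dt))^M=e^{-M}=e^{-T/\dt}$. With $C_*=e^2C_0$, estimates \eqref{eq:continuous_bound} and \eqref{eq:transfer} give \eqref{eq:cost} with the constant $e^{C_*/T}$, as well as \eqref{eq:target_strong}.

By \eqref{eq:phi}, the sequence $e^{-M}/\sqrt{\phi(T/M)}$ tends to zero as $M\to\infty$. It is therefore bounded by a constant depending only on $\phi$ and $T$, and \eqref{eq:target} follows from \eqref{eq:target_strong}. \qed

\section{Concluding remarks}\label{sec:conc}

The proof of Theorem \ref{thm:main} is complete. We add three consequences of the same construction, and a comment on its limits.

\smallskip
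\textit{Relaxed observability.} Let $z=(p,q)$ solve the adjoint scheme $(\Id+\dt A^*)z^{n+\frac12}=z^{n+\frac32}$ for $n\in\inter{0,M-1}$. Testing \eqref{eq:scheme_abs} with $z^{n+\frac12}$ and summing, we find
\begin{equation}\label{eq:duality}
(y^M,z^{M+\frac12})_H-(y_0,z^{\frac12})_H=\sum_{n=0}^{M-1}\dt\int_\omega h^{n+\frac12}q^{n+\frac12}.
\end{equation}
Theorem \ref{thm:main} with $y_0=z^{\frac12}$ then yields
\[
\norme{z^{\frac12}}\leq e^{C_*/T}\Big[\Big(\sum_{n=0}^{M-1}\dt\int_\omega|q^{n+\frac12}|^2\Big)^{1/2}+e^{-T/\dt}\norme{z^{M+\frac12}}\Big].
\]
For small $\dt$ this implies the relaxed observability inequality of \cite[Proposition 3.1]{HS21}, and no derivatives of the final datum appear in the remainder.

\smallskip
\textit{First-order couplings.} The couplings of the original system \eqref{eq:sks} are left as a question in \cite[Section 5]{HS21}. Theorem \ref{thm:main} remains true when $v^{n+1}$ and $u^{n+1}$ on the right-hand side of \eqref{eq:scheme} are replaced by $\partial_xv^{n+1}$ and $\partial_xu^{n+1}$. Indeed, Sections \ref{sec:notation} and \ref{sec:discrete} apply unchanged to the new operator $A$. In Section \ref{sec:continuous}, we replace $\bar u$ by its primitive
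\[
\bar w(t,x)=\int_0^x\bar u(t,\xi)\,d\xi+\Gamma\int_{S/2}^t\bar u_x(s,0)\,ds,
\]
which satisfies $L\bar w=\bar v$ and $P\bar v=\bar w_{xx}$. The vector $\bar Y=(\bar w,\bar w_x,\bar v,\bar v_x,\bar v_{xx},\bar v_{xxx})$ obeys \eqref{eq:free}, again by \eqref{eq:analytic}. It solves \eqref{eq:sideways} with the term $Y_1$ in the last component replaced by $(\partial_tY_1+cY_2-Y_3)/\Gamma$. The argument for \eqref{eq:nilpotent} still applies, so $Y^0$ and $Y^1$ can be defined as before. Instead of \eqref{eq:glue} we take
\[
w=\zeta\,Y_1^0+(1-\zeta)\,Y_1^1,\qquad u=w_x,\qquad v=Lw,\qquad f=Pv-u_x.
\]
Then $Lu=v_x$ and $Pv=u_x+f$. Near $x=b$ we now have $(u,v,v_x)=(Y^b_2,Y^b_3,Y^b_4)$, and the rest of Step 2 is the same.

\smallskip
\textit{The smallest possible target.} Fix $T\in(0,1)$ and suppose that $\omega$ is not dense in $\Omega$. With uniformly bounded controls, the best bound on the final state of \eqref{eq:scheme} has an exponent of the exact order $M\log M$.

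For the upper bound, let $M\geq2$, $MT\geq6eC_0$ and $M_1=\lfloor M/2\rfloor\geq M/3$. Theorem \ref{thm:main}, used on the first $M_1$ steps, gives $\norme{y^{M_1}}\leq e^{3C_*/T}e^{-M_1}\norme{y_0}$. On the remaining steps we use Proposition \ref{prop:continuous} and Lemma \ref{lem:poisson} with $S=C_0/M_1\leq1$, so that $e^{C_0/S}=e^{M_1}$. The whole control has norm at most $2e^{3C_*/T}\norme{y_0}$, and
\[
\norme{y^M}\leq e^{3C_*/T}\Big(\frac{6eC_0}{MT}\Big)^{M/2}\norme{y_0}.
\]

For the lower bound, we quantify the obstruction of \cite{Zhe08}. Fix an interval $J=(x_0,x_0+\ell)\subset\Omega\setminus\omega$. Let $\sigma=\sin^{4M}(\pi(x-x_0)/\ell)$ on $J$ and $\sigma=0$ elsewhere. Then $\sigma\in H_0^{4M}(J)$ and $\int_J\sigma\geq4^{-M}\ell/2$. Expanding $\sigma$ in exponentials shows that $|\sigma^{(k)}|\leq(4\pi M/\ell)^k$ for $k\leq4M$. The sequence $z^{n+\frac12}=(\Id+\dt A^*)^n(\sigma,0)$, $0\leq n\leq M$, solves the adjoint scheme, vanishes on $\omega$, and satisfies
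\[
\norme{z^{M+\frac12}}\leq(1+C\dt\,M^4)^M\leq(CM^3)^M.
\]
For $y_0=(1,0)$, identity \eqref{eq:duality} thus gives $\norme{y^M}\geq(CM^3)^{-M}$, whatever the control.

\smallskip
\textit{Limits of the method.} Lemma \ref{lem:poisson} requires a linear equation whose coefficients do not depend on time. The discrete Carleman estimates of \cite{BHS20,HS21}, which we bypass and do not reprove, retain their interest for time-dependent potentials and for semilinear problems.

\end{document}
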